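\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\T{\mathbb T}
\def\ve{\varepsilon}
\def\vphi{\varphi}
\def\cK{\mathcal K}
\def\cD{\mathcal D}
\def\cH{\mathcal H}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\osc}{osc}

\title{On the non-equivalence of the Bernoulli and $K$ properties\\ in classical mechanics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a smooth Riemannian metric and a magnetic field on a closed five-dimensional manifold for which the motion of a charged particle is $K$ and not Bernoulli with respect to Liouville measure, on every energy level below a prescribed bound. The metric is an arbitrarily small perturbation of the product of a hyperbolic surface and a Sol manifold. We also obtain Riemannian geodesic flows on a closed six-dimensional manifold for which all but an arbitrarily small part of Liouville measure lies in ergodic components that are $K$ and not Bernoulli.
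\end{abstract}

\section{Introduction}
A probability preserving transformation is \emph{Bernoulli} if it is isomorphic to an independent process, and \emph{$K$} if each of its non-trivial factors has positive entropy. A flow has one of these properties if its time-one map does. Bernoulli systems are $K$, and Kolmogorov's conjecture that the converse holds was refuted by Ornstein \cite{Or}. Much of the later work has asked how natural a counterexample can be. Feldman \cite{Fe} found examples among skew products, and Kalikow \cite{Kal} proved that random walk in random scenery, the $(T,T^{-1})$ transformation, is one. Smooth examples were given by Katok \cite{Kat} and Rudolph \cite{Ru}. Kanigowski, Rodriguez Hertz and Vinhage \cite{KRV} brought the dimension down to four by placing an area preserving surface flow in the fiber. Examples with fast polynomial mixing appear in \cite{DDKN}.

For the systems of classical mechanics, the known results point the other way. The Bernoulli property holds for geodesic flows in negative curvature \cite{OW1,Pe}, and for hyperbolic billiards and hard ball systems whenever they are $K$ \cite{CH}. It also holds for $K$ flows on irreducible quotients of semisimple groups \cite{Kan} and for exponentially mixing smooth volume preserving systems \cite{DKR}. To our knowledge, no mechanical system with finitely many degrees of freedom was known to be $K$ and not Bernoulli on an energy level. Here ``mechanical'' means that the phase space consists of positions and velocities, that the kinetic energy is a Riemannian metric, and that the forces are potential or magnetic.\footnote{Asking only for a Hamiltonian flow is much weaker. A geodesic flow carrying a flat bundle of symplectic tori is a Hamiltonian skew product, but the tori have no kinetic energy and the phase space is not that of a particle.} We give such a system. The table compares it with the earlier skew products.

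\begin{center}
\begin{tabular}{r|c|c|c|c}
 & Smooth & Mechanical & Fiber entropy & Drift\\ \hline
Feldman \cite{Fe} & No & No & $0$ & $\neq0$\\ \hline
Katok \cite{Kat} & Yes & No & $0$ & $\neq0$\\ \hline
Kalikow \cite{Kal} & No & No & $>0$ & $0$\\ \hline
Rudolph \cite{Ru} & Yes & No & $>0$ & $0$\\ \hline
Kanigowski et al. \cite{KRV} & Yes & No & $0$ & $\neq0$\\ \hline
Theorem \ref{thm:main} & Yes & Yes & $>0$ & $0$
\end{tabular}
\end{center}

\subsection{Statement of Main Results}
A magnetic field on a closed Riemannian manifold $(M,g)$ is a closed two-form $\Omega$. The path $c(t)$ of a particle of unit mass and charge solves the Newton--Lorentz equation
\begin{equation}\label{eq:NL}
g(\nabla_{\dot c}\dot c,\cdot)=\Omega(\cdot,\dot c).
\end{equation}
This defines the \emph{magnetic flow}. It preserves every energy level $\{\frac12|\dot c|^2=E\}$ and the Liouville measure on it.

Let $(\Sigma,g_\Sigma)$ be a closed oriented surface of curvature $-1$. Let $A$ be a hyperbolic automorphism of $\T^2=\R^2/\mathcal L$ with positive eigenvalues, written in coordinates $y=(y_1,y_2)$ in which $A=\diag(e^{-\ell},e^\ell)$, $\ell>0$. Its mapping torus is
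\[
N_A=(\T^2\times\R)\big/\,(y,z)\sim(Ay,z+\ell).
\]
For a small function $w=w(x,z)$ on $\Sigma\times\R/\ell\Z$, give $M=\Sigma\times N_A$ the metric and the magnetic field
\begin{equation}\label{eq:metric}
g_w=\frac{g_\Sigma}{1+w}+dz^2+e^{2z}dy_1^2+e^{-2z}dy_2^2,\qquad \Omega=dy_1\wedge dy_2 .
\end{equation}

\begin{theorem}\label{thm:main}
Let $0<E_0<1/2$. Every $C^\infty$ neighbourhood of $0$ contains a function $w$ such that, for every $E\in(0,E_0]$, the magnetic flow of $(M,g_w,\Omega)$ with energy $E$ is $K$ and is not Bernoulli. Moreover, for $t\neq0$ its time-$t$ map is not loosely Bernoulli.
\end{theorem}

Replacing $\Omega$ by $B\Omega$ changes the range of energies to $(0,B^2E_0]$, so any bounded range is allowed. The field can also be traded for one more dimension.

\begin{theorem}\label{thm:geo}
There is a closed six-dimensional manifold with a free circle action which carries, for every $\lambda_0\in(0,1)$, an invariant $C^\infty$ Riemannian metric with the following property. The component $\lambda$ of a unit tangent vector along the circle orbits is a first integral of the geodesic flow, and on each of its level sets with $\lambda_0\le|\lambda|<1$ the geodesic flow is $K$ and is not Bernoulli.
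\end{theorem}

These level sets are therefore ergodic components of Liouville measure, and their union has measure $1-O(\lambda_0)$. We do not decide whether a Riemannian geodesic flow can be $K$ and not Bernoulli on the entire unit tangent bundle. With two degrees of freedom, a smooth $K$ flow on a compact regular energy level is Bernoulli \cite{Pe,OW2}. The cases of three and four degrees of freedom are not settled here.

\subsection{Some Observations on the Exchange of Energy}
The magnetic flow on $N_A$ was studied by Butler and Paternain \cite{BP}, from whom we take the integral $J$ and the circle extension used below. The particle gyrates about a guiding centre in $\T^2$ and drifts in $z$ with a speed determined by its integrals. Each turn around the $z$-circle applies $A^{\pm1}$ to the guiding centre. Our plan is to couple this system to the geodesic flow of $\Sigma$ so that the drift wanders and averages to zero. The guiding centre then becomes the scenery of a $(T,T^{-1})$ flow.

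The base of this skew product is not ours to choose. Ergodicity forces the two factors to exchange energy, and the motion along $\Sigma$ becomes arbitrarily slow, so the base has no uniform partial hyperbolicity. With a potential coupling, elliptic islands could appear in the slow region; compare \cite[Section 4]{DL}. The coupling in \eqref{eq:metric} is instead quadratic in the speed $r$ along $\Sigma$. A perturbation of size $\ve^2r^2$ of an integrable system creates expansion at a rate of at most $O(\ve r)$, which the expansion at rate $r$ on $\Sigma$ dominates for all $r>0$.

We obtain accessibility from scattering maps, a tool from the theory of Arnold diffusion \cite{DLS}; see \cite{NP,GL} for transitivity and diffusion in related products. We then prove a quantitative version of the density point argument of Pugh--Shub and Burns--Wilkinson \cite{PS,BW}, adapted to our degenerate setting. It gives the $K$ property, and it shows that the height $z$ spreads at a polynomial rate. This is far less than the Brownian behaviour used in \cite{Kal,Ru,Au}, so we also prove a version of Kalikow's theorem that needs only this spreading.

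\subsection{Plan of the paper}
Section \ref{sec:red} writes both flows as extensions of one reduced Hamiltonian flow. Section \ref{sec:lb} contains the criterion for failure of the loosely Bernoulli property, and derives Theorems \ref{thm:main} and \ref{thm:geo} from a statement about the reduced flow, Theorem \ref{thm:red}. In Section \ref{sec:disc} that theorem is reduced to Propositions \ref{prop:acc} and \ref{prop:hopf}, which are proved in Sections \ref{sec:w} and \ref{sec:hopf}.

\section{The reduced flow and action-angle variables}\label{sec:red}

\subsection{The guiding centre}
Equation \eqref{eq:NL} has the local Lagrangian $\frac12|\dot c|^2+y_1\dot y_2$. Let $\xi$ be the momentum conjugate to $x\in\Sigma$, let $r$ be its $g_\Sigma$-norm, and put $\nu=\dot z$, $q=e^z\dot y_1$, $p=e^{-z}\dot y_2$. Then
\begin{equation}\label{eq:motion}
\dot q=p-\nu q,\qquad \dot p=-q+\nu p,\qquad \dot\nu=q^2-p^2-\tfrac12r^2\partial_zw .
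\end{equation}
With $J=\nu+qp$, the pairs $(x,\xi)$, $(z,J)$, $(q,p)$ obey Hamilton's equations for
\[
H=\tfrac12(1+w(x,z))\,r^2+h,\qquad h=\tfrac12\big((J-qp)^2+q^2+p^2\big).
\]
Let $\widetilde X_E=\{H=E\}$, with $z\in\R$, and let $\Theta$ be the translation $z\mapsto z+\ell$. The quotient $X_E=\widetilde X_E/\Theta$ is a closed seven-dimensional manifold. On both spaces we write $\Phi_t$ for the flow of $H$, $V$ for its generator, and $\mu$ for Liouville measure, normalized by $\mu(X_E)=1$. We call $\Phi_t$ the \emph{reduced flow}.

By \eqref{eq:motion}, the guiding centre $\bar y=y+(e^{-z}p,-e^zq)$ is constant in time. The magnetic flow with energy $E$ is therefore $\mathrm{id}\times\Phi_t$ on
\begin{equation}\label{eq:flat}
(\T^2\times\widetilde X_E)\big/\,(\bar y,m)\sim(A\bar y,\Theta m),
\end{equation}
and Liouville measure is the product measure. Fix $t\ne0$ and identify $X_E$ with $\{0\le z<\ell\}$. The time-$t$ map becomes
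\begin{equation}\label{eq:skew}
(\bar y,m)\mapsto(A^{\vphi(m)}\bar y,\Phi_tm),\qquad \vphi(m)=-\lfloor z(\Phi_tm)/\ell\rfloor ,
\end{equation}
where $z$ is computed in $\widetilde X_E$. The function $\vphi$ is bounded and cohomologous to $-\ell^{-1}\int_0^t\nu\circ\Phi_s\,ds$. Reversing all velocities preserves $\mu$ and changes the sign of $\nu$. Hence $\int\vphi\,d\mu=0$.

\subsection{The circle extension}\label{sec:circle}
Write the Heisenberg group as $\R^2\times\R$ with product
\[
(y,y_0)(y',y_0')=\big(y+y',\,y_0+y_0'-\tfrac12(y_1y_2'-y_2y_1')\big).
\]
The form $\alpha=dy_0+\frac12(y_1dy_2-y_2dy_1)$ is left invariant and $d\alpha=\Omega$. Let $\cH$ be the left quotient by the lattice $\mathcal L\times\frac12\mathrm{area}(\T^2)\Z$. The map $(y,y_0)\mapsto(Ay,y_0)$ induces an automorphism of $\cH$, again denoted $A$, which preserves $\alpha$. It is mixing, because its action on the maximal torus factor is ergodic \cite{Pa}.

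The product $\widehat M$ of $\Sigma$ and the mapping torus of this automorphism is a principal circle bundle over $M$. Give it the Kaluza--Klein metric $g_w+B^2\alpha^2$, where $B>0$. Along a geodesic $B^2\alpha(\dot c)$ is constant, and if it equals $1$ then the projection to $M$ solves \eqref{eq:NL}. Let $Y_E$ consist of the vectors with $B^2\alpha=1$ whose projection has energy $E$. Division by $B\lambda$ maps the level set of $\lambda$ in the unit tangent bundle onto $Y_E$, where
\begin{equation}\label{eq:El}
E=\frac{1-\lambda^2}{2B^2\lambda^2}.
\end{equation}
It conjugates the geodesic flows on these sets up to a constant factor in time.

Multiply the Heisenberg coordinate on the right by $(e^{-z}p,-e^zq,0)$ and call the result $n$. Its projection to $\T^2$ is $\bar y$, so $n$ moves only along the centre. By left invariance, its velocity depends only on $m$. Thus
\[
Y_E=(\cH\times\widetilde X_E)\big/\,(n,m)\sim(An,\Theta m),
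\]
the measure is the product measure, and for a smooth function $\varpi$ on $X_E$ the flow is
\begin{equation}\label{eq:central}
(n,m)\mapsto\Big(n\cdot\big(0,\textstyle\int_0^t\varpi(\Phi_sm)\,ds\big),\ \Phi_tm\Big).
\end{equation}
It has \eqref{eq:flat} as a factor.

\subsection{Action-angle variables}
Put $q+ip=\sqrt{2\iota}\,e^{-i\vartheta}$. Then $(\vartheta,\iota)$ is a canonical pair, and
\begin{equation}\label{eq:polar}
\nu=J+\iota\sin2\vartheta,\qquad h=\tfrac12\nu^2+\iota,\qquad \dot\vartheta=\partial_\iota h=1+\nu\sin2\vartheta .
\end{equation}
The last quantity is positive when $h<1/2$.

\begin{lemma}\label{lem:aa}
On $\{h<1/2,\ \iota>0\}$ there are canonical pairs $(\theta,J)$ and $(\psi,I)$, with $\psi\in\R/2\pi\Z$ and $I>0$, such that
\[
h=h(I,J),\qquad \partial_Ih>0,\qquad z=\theta+I\zeta(\psi,I,J).
\]
The functions $h$, $\zeta$, $\vartheta$ and $\log(\iota/I)$ extend smoothly to $I=0$, where $h=J^2/2$.
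\end{lemma}

\begin{proof}
Since $\partial_\iota h>0$, the level curves of $h$ at fixed $J$ are graphs $\iota=\iota(\vartheta,h,J)$, for $J^2/2\le h<1/2$. They depend smoothly on all variables up to $h=J^2/2$, where $\iota\equiv0$. Let $I$ be the mean of $\iota$ over $\vartheta$. As $\partial_hI>0$, we may use $I$ in place of $h$. The generating function $zJ+\int_0^\vartheta\iota$ gives $\psi=\int_0^\vartheta\partial_I\iota$ and $\theta=z+\int_0^\vartheta\partial_J\iota$. The last integral is periodic in $\vartheta$ and vanishes at $I=0$.
\end{proof}

We shall work on the open, invariant set of full measure
\[
Z=Z_E=\{r>0,\ I>0\}\subset\widetilde X_E .
\]
Let $b\in T^1\Sigma$ be the direction of $\xi$. The coordinates $(b,\theta,\psi,I,J)$ identify $Z$ with $T^1\Sigma\times\R\times S^1\times\{I>0,\ h(I,J)<E\}$. In particular $Z$ is connected.

\section{Loosely Bernoulli skew products and a theorem which implies Theorems \ref{thm:main} and \ref{thm:geo}}\label{sec:lb}

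The $\bar f_n$ distance between two words of length $n$ is $1-k/n$, where $k$ is the length of a longest common subsequence. For two distributions on words, it is the least expected distance under a coupling. A transformation is \emph{loosely Bernoulli} if for every finite partition and every $\ve>0$ there are $n$ and a set of pasts of measure greater than $1-\ve$, such that the conditional distributions of the next $n$ symbols given any two of these pasts are $\ve$-close in $\bar f_n$. Bernoulli systems have this property, and it passes to factors \cite{Fe,ORW}.

\subsection{Walks that spread at a polynomial rate}
We write $\vphi_n$, $n\in\Z$, for the cocycle generated by $\vphi$.

\begin{proposition}\label{prop:lb}
Let $T$ be an ergodic automorphism of $(X,\mu)$, and let $\vphi:X\to\Z$ be bounded with mean zero. Suppose that there are a set $\cK$ with $\mu(\cK)>0.99$ and constants $C>0$, $0<c<1$, such that
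\begin{equation}\label{eq:spread}
\sum_{n=1}^N\mu\big(\cK\cap T^{-n}\cK\cap\{\vphi_n=k\}\big)\le CN^{1-c}\qquad(N\ge1,\ k\in\Z).
\end{equation}
Then $(y,m)\mapsto(A^{\vphi(m)}y,Tm)$ is not loosely Bernoulli.
\end{proposition}

As in \cite{Kal}, we show that two independent sceneries admit no good match. We inspect a match at only about $\log n$ times. These are far enough apart for the walk to see new scenery, and close enough for its positions to have few possible values.

\begin{proof}
Since $A$ is Bernoulli \cite{Katz}, we replace it by the shift on an independent sequence $\omega=(\omega_i)_{i\in\Z}$ over a finite alphabet. Let $p_*<1$ be the largest probability of a letter, and let $\beta=\max(1,\|\vphi\|_\infty)$. An integer $W\ge\beta$ will be chosen in Step 4. We use the partition that records $\vphi(m)$ and the window $\omega_{-W}\dots\omega_W$. The past consists of the symbols at negative times. Let $\Delta_n$ be the expected $\bar f_n$ distance between the conditional distributions of the symbols at times $0,\dots,n-1$, given two independent pasts. It suffices to prove that $\inf_n\Delta_n>0$.

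\emph{Step 1: the past determines $\omega$.} Suppose that $U=\sup_{n\ge0}\vphi_{-n}$ is finite on a set of positive measure, and hence almost everywhere. The function $U\circ T-U+\vphi$ is non-negative and its Birkhoff averages tend to $0$ in measure, so it vanishes. The sequence $\vphi_n$ is then tight, which contradicts \eqref{eq:spread}. The same argument applies to $-\vphi$. So the backward walk is unbounded in both directions, and its windows cover $\Z$. Thus $\omega$ is a function of the past. In particular the symbol at time $0$ is not independent of the past, and $\Delta_n>0$ for every $n$.

\emph{Step 2: regular times.} Suppose that $\Delta_n<0.01$ for arbitrarily large $n$. Choose two pasts independently, couple their futures optimally, and lift the two names to random points $(\omega,m)$ and $(\omega',m')$. Each point has the invariant distribution, and $\omega,\omega'$ are independent by Step 1. An optimal match is an increasing injection $\pi$ from a set $D\subset[0,n)$ into $[0,n)$, and $\mathbb E|D|>0.99n$.

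Call $t\in D$ \emph{regular} if $\pi(t')-\pi(t)\le2(t'-t)$ for all $t'>t$ in $D$. If $t$ is not regular, then $\pi(t)$ is the first point of an interval more than half of which lies outside $\pi(D)$. Selecting such intervals from left to right, we cover the images of the irregular times by disjoint ones. There are thus at most $2(n-|D|)$ irregular times, and the expected number of regular times exceeds $0.97n$.

\emph{Step 3: sampling.} Put $k=\lceil\log n\rceil$ and $R=2^{\lceil4/c\rceil}$. For an integer $L$, let $N_a=LR^{v(a)}$, where $2^{v(a)}$ is the largest power of $2$ dividing $a$. Independently of each other and of the coupling, choose $t_0$ uniformly in $[0,n)$ and $t_a-t_{a-1}$ uniformly in $[1,N_a]$, for $1\le a\le k$. Note that
\[
\prod_{a\le k}N_a\le(LR)^k,\qquad \sum_{a\le k}N_a=o(n).
\]
Say that $a$ \emph{collides} with $a+j$ if $T^{t_a}m$ and $T^{t_{a+j}}m$ lie in $\cK$ and $|\vphi_{t_{a+j}}(m)-\vphi_{t_a}(m)|\le2W$. The largest number $N$ among $N_{a+1},\dots,N_{a+j}$ is at least $L(j/2)^{4/c}$. The difference $t_{a+j}-t_a$ is at most $jN$, and takes each value with probability at most $1/N$. By stationarity and \eqref{eq:spread}, the probability of a collision is at most
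\[
(4W+1)\,C\,(jN)^{1-c}/N\le 80\,CWL^{-c}j^{-3}.
\]
Choose $L=O(W^{1/c})$ so that the sum of these bounds over $j\geq1$ is less than $0.01$.

Call $a$ \emph{good} if $t_a$ is regular, $T^{t_a}m\in\cK$, and $a$ collides with no later index. Each $a$ fails to be good with probability at most $0.05+o(1)$. For large $n$, therefore, at least $k/2$ indices are good with probability at least $1/2$.

\emph{Step 4: counting.} For good $a$ put $i_a=\vphi_{t_a}(m)$ and $i_a'=\vphi_{\pi(t_a)}(m')$. The windows of $\omega$ at the points $i_a$ are disjoint, and they agree with the windows of $\omega'$ at the points $i'_a$. We count the possible lists $(a,i_a,i_a')_{a\text{ good}}$. There are at most $2^k$ sets of good indices and at most $(3\beta n)^2$ values of the first pair. If $a<a'$ are consecutive good indices, then by regularity each of the two increments has at most
\[
5\beta\sum_{a<j\le a'}N_j\le\prod_{a<j\le a'}5\beta N_j
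\]
possible values. For a fixed list of length at least $k/2$ with disjoint windows, the agreements prescribe at least $Wk$ letters of $\omega$ in terms of $\omega'$. By independence they occur with probability at most $p_*^{Wk}$. Hence
\[
\tfrac12\le(3\beta n)^2\big(50\beta^2L^2R^2p_*^W\big)^k .
\]
Since $L$ grows polynomially in $W$, we can fix $W$, independently of $n$, so that the last bracket is at most $e^{-3}$. The right side is then at most $9\beta^2/n$, a contradiction.
\end{proof}

\subsection{A theorem on the reduced flow}
Two points of $\widetilde X_E$ are \emph{asymptotic} if their orbits approach each other exponentially, in forward or in backward time, for the lift of a smooth metric on $X_E$.

\begin{theorem}\label{thm:red}
Let $0<E_0<1/2$. There is an arbitrarily $C^\infty$ small $w$ such that the following hold for every $E\in(0,E_0]$.
\begin{enumerate}[(a)]
\item Let $G$ be a bounded measurable function on $\widetilde X_E$. If $G$ takes equal values at any two asymptotic points of some set of full measure, then $G$ is constant almost everywhere.
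\item For every $F\in C_c^\infty(Z)$ with $0\le F\le1$ there are $C,c>0$ such that
\[
\frac1N\int_0^N\!\!\int F\cdot F\circ\Theta^k\circ\Phi_t\,d\mu\,dt\le CN^{-c}\qquad(N\ge1,\ k\in\Z).
\]
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:geo}]
We first show that the flow on $Y_E$ is $K$. For a $C^2$ diffeomorphism of a closed manifold with an invariant probability, the Pinsker algebra coincides modulo null sets with the algebra of sets saturated by stable manifolds, and also with the one for unstable manifolds \cite[Theorem B]{LY}. A Pinsker measurable function therefore takes equal values at exponentially asymptotic points of a set of full measure. The circle action commutes with the flow, so it preserves the Pinsker algebra. It is thus enough to show that a bounded Pinsker measurable function $F(n,m)$ which transforms by a character of the circle is constant.

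Suppose that $m,m'$ are asymptotic. Then the integral of $\varpi(\Phi_sm)-\varpi(\Phi_sm')$ over the relevant half-line converges exponentially. By \eqref{eq:central}, there is a central element $n_0$ such that $(n,m)$ and $(nn_0,m')$ are asymptotic for all $n$. If $m,m'$ lie in a suitable set of full measure, $F(\cdot,m)$ and $F(\cdot,m')$ consequently differ by a scalar of modulus one. For $u\in L^2(\cH)$ with mean zero, Theorem \ref{thm:red}(a) now shows that
\[
G_u(m)=\Big|\int_\cH F(n,m)u(n)\,dn\Big|
\]
is constant. Since $G_u\circ\Theta^j=G_{u\circ A^j}$ and $A$ is mixing on $\cH$, this constant is $0$. So $F$ depends only on $m$, and it is constant by (a).

The flow on $Y_E$ is therefore $K$, and so are its factors, the magnetic flow and the reduced flow. Fix $t\ne0$ and a compact set $\cK\subset Z\cap\{0\le z<\ell\}$ of measure greater than $0.99$. Take $F$ in (b) equal to $1$ on $\bigcup_{|s|\le|t|}\Phi_s\cK$. This gives \eqref{eq:spread} for the cocycle in \eqref{eq:skew}; note that the inner integral in (b) is unchanged by $(k,t)\mapsto(-k,-t)$. By Proposition \ref{prop:lb}, the time-$t$ map of the magnetic flow is not loosely Bernoulli, and neither is its extension to $Y_E$. This proves Theorem \ref{thm:main}. For Theorem \ref{thm:geo}, choose $B$ so large that \eqref{eq:El} is at most $E_0$ when $|\lambda|\ge\lambda_0$.
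\end{proof}

\section{Discussion and proof of Theorem \ref{thm:red}}\label{sec:disc}

\subsection{An adapted frame}
We stretch the action variables by a factor of order $1/r$. The shear of the integrable system then takes place on the same time scale as the motion along $\Sigma$. A function is \emph{tame} with respect to a frame if it is bounded, and so are its derivatives of each order along the frame.

\begin{lemma}\label{lem:frame}
For every $\delta>0$ there is $\ve>0$ such that, if $\|w\|_{C^2}\le\ve^2$ and $0<E\le E_0$, then $Z$ has a $\Theta$-invariant frame $f_1,\dots,f_7$ with the properties below. We use the metric $d$ for which the frame is orthonormal, and write $\rho$ for the density of $\mu$ with respect to its volume.
\begin{enumerate}[(i)]
\item The metric is complete and dominates a multiple of a smooth metric lifted from $X_E$. The functions $r$ and $\rho$ are bounded.
\item Let $\chi_m(y)$ be the image of $m$ under the time-one map of $\sum y_if_i$. The maps $\chi_m$ are charts on a ball of fixed radius in $\R^7$. In these charts $f_i$, $\log(r/r(m))$ and $\log(\rho/\rho(m))$ are bounded in each $C^k$, uniformly in $m$.
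\item $[V,f_i]=r\sum_ja_{ij}f_j$, where $a$ is tame and $\|a-\diag(1,-1,0,\dots,0)\|\le\delta$. Also $|Vr|\le\delta r^2$.
\item The projection to $T^1\Sigma$ is $1$-Lipschitz, and sends $f_1,f_2$ to within $\delta$ of the stable and unstable horocycle fields. Points of $Z$ with the same $r,\theta,\psi,I,J$ and nearby directions $b,b'$ are at distance $O(\operatorname{dist}(b,b'))$.
\end{enumerate}
\end{lemma}

\begin{proof}
We start in the eight-dimensional region $\{r>0,\ I>0,\ H\le E_0\}$, with coordinates $(b,\theta,\psi,J,I,r)$. Let $e_1,e_2,e_3$ generate the stable horocycle, unstable horocycle and geodesic flows, so that $[e_3,e_1]=e_1$ and $[e_3,e_2]=-e_2$. We take them to be orthonormal on $T^1\Sigma$. Put
\[
e_4=\partial_\theta,\quad e_5=\partial_\psi,\quad e_6=\ve r\,\partial_J,\quad e_7=\ve rI\,\partial_I,\quad e_8=\ve r\,\partial_r .
\]
These fields have constant structure coefficients and extend smoothly to $r=0$ and $I=0$. Modulo $\Theta$ the region has compact closure, so invariant functions that extend smoothly to the closure are tame. Hamilton's equations read
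\[
V=re_3+h_Je_4+h_Ie_5+r\sum_ic_ie_i .
\]
Here $c_1,\dots,c_5$ are bounded combinations of $w$ and its first derivatives, and
\[
c_6=-\frac{\partial_\theta w}{2\ve},\qquad c_7=-\frac{\partial_\psi w}{2\ve I},\qquad c_8=-\frac{e_3w}{2\ve}.
\]
By Lemma \ref{lem:aa}, $\partial_\psi w/I=\partial_zw\,\partial_\psi\zeta$. So the $c_i$ are tame, and they and their first derivatives along the frame are $O(\ve)$. The brackets of $re_3+h_Je_4+h_Ie_5$ with $e_1,\dots,e_5$ are $re_1,-re_2,0,0,0$, and its brackets with $e_6,e_7,e_8$ are $\ve r$ times tame combinations of $e_3,e_4,e_5$. Therefore $[V,e_i]=r\sum a'_{ij}e_j$, where $a'$ is tame and $a'=\diag(1,-1,0,\dots,0)+O(\ve)$. Moreover $Vr=\ve c_8r^2$.

We now pass to the level $E$. The vector $(e_iH/r)_i$ extends smoothly to the closure of the level and does not vanish there. Indeed, its last entry is $\ve r(1+w)$, while at $r=0$ its sixth and seventh entries are $\ve h_J$ and $\ve Ih_I$, which do not both vanish when $h=E$. So the unit normal $\mathbf n$ is tame. Its last entry is positive, and $\mathbf n_1,\mathbf n_2=O(\ve)$ uniformly in $E$, because $e_1H,e_2H=O(\ve^2r^2)$. From $V(e_iH)=[V,e_i]H$ we get
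\[
V\mathbf n=r\big(a'\mathbf n-\langle a'\mathbf n,\mathbf n\rangle\mathbf n\big)=O(\ve r),
\]
again uniformly in $E$. Let $f_1,\dots,f_7$ be the images of $e_1,\dots,e_7$ under the rotation in the plane of $e_8$ and $\mathbf n$ that takes $e_8$ to $\mathbf n$. This rotation is a smooth function of $\mathbf n$ on the closed hemisphere, and it moves $e_1,e_2$ by $O(\ve)$. For small $\ve$ we obtain (iii) and the first part of (iv).

Near a point with coordinates $r_0,I_0,J_0$, use the variables
\[
b,\quad\theta,\quad\psi,\quad (J-J_0)/r_0,\quad r_0^{-1}\log(I/I_0),\quad\log(r/r_0).
\]
On a ball of fixed size, the $e_i$ form a uniformly non-degenerate frame with bounded derivatives. The function $(H-E)/r_0$ has bounded derivatives there, and its gradient is bounded below. The level is thus a graph with uniform bounds. Finally, $\rho$ is a constant multiple of $r^4I/|\nabla H|$. This gives completeness, (ii) and the rest of (iv). The $e_i$ have bounded length in a smooth metric on phase space, which finishes (i).
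\end{proof}

From now on $\delta$ is small, in a way that depends only on $\Sigma$. Constants in $O(\delta)$ are absolute, while other constants may depend on $w$ and $E$. The natural clock is
\[
\tau(m,t)=\Big|\int_0^tr(\Phi_sm)\,ds\Big| .
\]
By (ii), (iii) and the resulting bound $|V(1/r)|\le\delta$,
\begin{equation}\label{eq:clock}
\|D\Phi_t\|\le e^{2\tau},\qquad |\nabla\tau|\le Ce^{2\tau},\qquad e^{-\tau(m,t)}\le(1+\delta r(m)|t|)^{-1/\delta}.
\end{equation}
In the frame, $D\Phi_t$ solves a linear equation whose coefficients are $r$ times tame functions. Differentiating it shows that, as long as $\tau(m,t)$ is bounded, the map $\chi_{\Phi_tm}^{-1}\Phi_t\chi_m$ and its inverse have bounded $C^2$ norms on a ball of fixed size.

\subsection{Stable and unstable fields}
Divergences are taken with respect to $\mu$. The next lemma takes the place of absolute continuity.

\begin{lemma}\label{lem:fields}
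There are vector fields $v^s=f_1+O(\delta)$ and $v^u=f_2+O(\delta)$ which span invariant line bundles. The flow contracts $v^s$ in forward time, and $v^u$ in backward time, at the rate $(1+O(\delta))r$. Their coordinates in the frame and their distributional divergences are bounded and uniformly $\frac15$-H\"older.
\end{lemma}

\begin{proof}
We treat $v^s$; the other case follows by reversing time. Let $v_T=\sum k_if_i$ be the multiple of $\Phi_T^*f_1$ with $k_1=1$. Put $\cD=\partial_T-V$ and $\lambda=\sum k_ia_{i1}$. Since $\partial_T\Phi_T^*f_1=[V,\Phi_T^*f_1]$, we have $[\cD,v_T]=-r\lambda v_T$. For $k=(k_2,\dots,k_7)$ this says
\[
\cD k=r\Psi(m,k),\qquad \Psi_j=\sum_ik_ia_{ij}-\lambda k_j .
\]
On $|k|\le1$, the map $\Psi(m,\cdot)$ is $O(\delta)$-close in $C^1$ to $-\diag(2,1,\dots,1)$. So $k$ is defined for all $T\ge0$, and $k=O(\delta)$. Using the commutation relation and $\dv V=0$, we find that $k'=v_Tk$ and $k''=\dv v_T$ satisfy
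\[
\cD k'=r\big[(\partial_k\Psi-\lambda)k'+\Psi'(m,k)\big],\qquad
\cD k''=r\big[-\lambda k''+\Psi''(m,k,k')\big].
\]
Here $\Psi'$ and $\Psi''=-v_T(r\lambda)/r$ are polynomials with tame coefficients.

Thus $K_T=(k,k',k'')$ at $m$ is found by integrating a triangular system along the orbit from $\Phi_Tm$ back to $m$, starting from the tame value $(0,0,\dv f_1)$. In the clock $\tau$, each diagonal block contracts at a rate of at least $3/4$. Hence $K_T$ is bounded and converges to a limit $K$, with
\[
|K_T-K|(m)\le Ce^{-\tau(m,T)/2}.
\]
The derivative of $K_T$ in $m$ solves the linearized system, with initial value $O(e^{2\tau})$ and forcing $O(re^{2\tau})$. So $|\nabla K_T|\le Ce^{2\tau}$.

If $d(m,m')=s$ is small, choose $T$ with $e^{\tau(m,T)}=s^{-2/5}$. By \eqref{eq:clock}, $\tau(\cdot,T)$ varies by at most $1$ on a shortest path from $m$ to $m'$. The two estimates give $|K(m)-K(m')|\le Cs^{1/5}$. Put $v^s=\lim v_T$. The convergence is locally uniform, so $\dv v^s=\lim\dv v_T$. Finally, $D\Phi_t\,v^s=\exp(-\int_0^tr\lambda)\,v^s\circ\Phi_t$, where $\lambda=1+O(\delta)$.
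\end{proof}

\subsection{Two propositions which imply Theorem \ref{thm:red}}
A pair $m,m'\in Z$ is a \emph{link of size $L$} if
\[
d(\Phi_tm,\Phi_tm')\le Le^{-\tau(m,t)/2}
\]
for all $t\ge0$, or for all $t\le0$. Since $\log r$ is Lipschitz, $\tau(m,t)-\tau(m',t)$ is then bounded in terms of $L$ on that half-line. So exchanging $m$ and $m'$ only changes $L$. The ends of an integral curve of $v^s$ or $v^u$ of bounded length form a link of bounded size. This follows from Lemma \ref{lem:fields} for short arcs, on which $r$ is almost constant, and then in general by subdivision.

An \emph{$L$-chain} is a sequence of at most $L$ consecutive links of size $L$. We call $Z$ \emph{accessible} if for each compact $\cK\subset Z$ there is $L$ such that any two points of $\cK$ are joined by an $L$-chain.

\begin{proposition}\label{prop:acc}
There is an arbitrarily $C^\infty$ small $w$ such that $Z_E$ is accessible for every $E\in(0,E_0]$.
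\end{proposition}

A measurable function $G$ on $Z$ with $|G|\le1$ is \emph{$\eta$-invariant} if
\begin{equation}\label{eq:eta}
\Big|\int G\circ\Phi_t\,\dv(uv^*)\,d\mu\Big|\le\frac{\eta}{r(m)}\,\|u\|_{C^2}
\end{equation}
for all $t\in\R$, $m\in Z$ and $*\in\{s,u\}$, and all smooth functions $u$ supported in the chart $\chi_m$ restricted to half its radius.

\begin{proposition}\label{prop:hopf}
Suppose that $Z$ is accessible. For every $F\in C_c^\infty(Z)$ with $\int F\,d\mu=0$ there are $C,c>0$ such that $|\int GF\,d\mu|\le C\eta^c$ for all $\eta\ge0$ and all $\eta$-invariant $G$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:red}]
Take $w$ from Proposition \ref{prop:acc}.

(a) We may assume that $|G|\le1$. By Birkhoff's theorem, $\tau(m,t)/|t|$ has a positive limit for almost every $m$. So $G$ takes equal values at any two points of a set $Z_0$ of full measure which lie on one integral curve of $v^s$. Let $\phi^T_a$, $0\le a\le1$, be the flow of the smooth field $v_T$ above. Its Jacobian and the inverse Jacobian are bounded uniformly in $T$.

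We claim that $G\circ\phi_a^T\to G$ in $L^1_{\rm loc}$ as $T\to\infty$. Let $\cK\subset Z_0$ be a compact set on which $G$ is continuous. By the Arzel\`a--Ascoli theorem, every limit of pairs $(m,\phi_a^Tm)\in\cK\times\cK$ is joined by an integral curve of $v^s$. So $G(\phi_a^Tm)-G(m)\to0$ uniformly on such pairs. Lusin's theorem and the Jacobian bound give the claim. Now let $T\to\infty$ in
\[
\int(G\circ\phi_1^T-G)\,u\,d\mu=-\int_0^1\!\!\int G\circ\phi_a^T\,\dv(uv_T)\,d\mu\,da .
\]
We get $\int G\dv(uv^s)\,d\mu=0$. The same argument applies to $v^u$ and to $G\circ\Phi_t$. Thus $G$ is $0$-invariant, and it is constant by Proposition \ref{prop:hopf}.

(b) Let $u$ be as in \eqref{eq:eta}, with $\|u\|_{C^2}=1$, and put $U=\dv(uv^s)$. Mollify $U$ at scale $\sigma$ to obtain $U_\sigma$, with $|U-U_\sigma|\le C\sigma^{1/5}$ and $|\nabla U_\sigma|\le C/\sigma$. For $t\ge0$ let $\tau_t$ be the minimum of $\tau(\cdot,t)$ on the support of $u$. Integration by parts against $U_\sigma\circ\Phi_t$ gives
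\[
\Big|\int U\cdot U\circ\Phi_t\,d\mu\Big|\le C\big(\sigma^{1/5}+\sigma^{-1}e^{-\tau_t/2}\big).
\]
Taking $\sigma$ of order $e^{-\tau_t/4}$ makes this $O(e^{-\tau_t/20})$. By \eqref{eq:clock}, its integral over $t\ge0$ is $O(1/r(m))$. The correlation is even in $t$, so
\[
\Big\|\frac1N\int_0^NU\circ\Phi_t\,dt\Big\|_2\le C\,(Nr(m))^{-1/2}.
\]
The same holds for $v^u$, using negative times. By the Cauchy--Schwarz inequality, $G_N=\frac1N\int_0^NF\circ\Phi_{-t}\,dt$ and all its $\Theta$-translates are $CN^{-1/2}$-invariant.

The quantity to be estimated is $s_k=\int G_N\cdot F\circ\Theta^k\,d\mu$. Proposition \ref{prop:hopf}, applied to $F-F\circ\Theta$, gives $|s_k-s_{k+1}|\le CN^{-c}$ for all $k$. Also $s_k\ge0$ and $\sum_ks_k\le C$. Together these imply $s_k\le CN^{-c/2}$.
\end{proof}

\section{Construction of $w$, proof of Proposition \ref{prop:acc}}\label{sec:w}

\paragraph{Scheme of the construction.} We first connect the points that lie over a closed geodesic $\gamma$. Geodesics which never meet the coupling let us slide along $\gamma$ while the Sol variables stay fixed. Geodesics which meet the coupling once give scattering maps. We arrange that the conjugates of the slides by these maps move in all directions.

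\subsection{The support of $w$}
In a geodesic pants decomposition of $\Sigma$, choose distinct pairs of pants $P_0,P_1$ with a common boundary curve $\gamma$. Fix a thin closed collar $\mathcal U$ of $\gamma$. The group $\pi_1(P_1)$ is free on generators $\mathsf a,\mathsf b$, represented by $\gamma$ and another boundary curve. Complete geodesics in $P_1$ correspond to bi-infinite reduced words, up to shift and inversion.

For $j\ge1$ let $\gamma_j$ be the geodesic with word $\dots\mathsf a\mathsf a\,\mathsf b^j\mathsf a\mathsf a\dots$. It lies in the interior of $P_1$ and is asymptotic to $\gamma$ at both ends. As $j\to\infty$, these geodesics accumulate only on the two boundary curves and on the geodesics $\dots\mathsf{aabb}\dots$ and $\dots\mathsf{bbaa}\dots$. The closure of $\bigcup_{i\ne j}\gamma_i$ is therefore a countable union of geodesics different from $\gamma_j$, and it meets $\gamma_j$ in a countable set. The double points of $\gamma_j$ are also countable. So there is a small closed disc $D_j\subset\operatorname{int}P_1\setminus\mathcal U$ which meets $\gamma_j$ in one diameter and meets no other $\gamma_i$.

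Let $(s,s_\perp)$ be Fermi coordinates along $\gamma_j$, centred in $D_j$. We take
\[
w=\sum_{j\ge1}w_j,\qquad w_j=\ve_j\,\beta_j(s)\,\kappa_j(s_\perp)\,u_j(z),
\]
where $\kappa_j=1$ near $0$ and $\beta_j\kappa_j$ is supported in $D_j$. The functions $\beta_j,u_j$ are chosen below. Each $\ve_j>0$ is chosen after them and may be as small as we wish, so the sum is smooth and arbitrarily $C^\infty$ small. Both $w$ and $dw$ vanish over $P_0\cup\mathcal U$.

\subsection{Slides along $\gamma$}
Let $\Lambda$ be the set of $(s,r,z,J,q,p)\in\R^6$ with $r>0$, $(q,p)\ne0$ and $H_0:=r^2/2+h<1/2$. It is symplectic, with $r$ conjugate to $s$. The level $\Lambda_E=\{H_0=E\}$ is a connected five-dimensional manifold. We map it to $Z_E$ by setting $b=\dot\gamma(s)$, and speak of chains between points of $\Lambda_E$ through this map. Let $T_\Delta$ be the translation $s\mapsto s+\Delta$, which is the Hamiltonian flow of $r$.

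\begin{lemma}\label{lem:slide}
For $m$ in a compact subset of $\Lambda_E$ and bounded $\Delta$, the points $m$ and $T_\Delta m$ are joined by an $L$-chain with $L$ bounded.
\end{lemma}

\begin{proof}
Over geodesics contained in $P_0$ the flow is a product. Consider two such points with the same $(r,z,J,q,p)$ whose directions lie on one stable or unstable horocycle. By Lemma \ref{lem:frame}(iv) they form a link, of bounded size if the horocycle arc is bounded.

Lift $\gamma$ to the geodesic $(0,\infty)$ in the upper half-plane. Let $x_1\ne x_2$ be points other than $0,\infty$ in the limit set of the adjacent lift of $P_0$. Follow stable and unstable horocycles alternately through the oriented geodesics
\[
(0,\infty),\quad(x_1,\infty),\quad(x_1,x_2),\quad(0,x_2),\quad(0,\infty).
\]
All of them project into $P_0$. Horodiscs at $x,x'\in\R$ are tangent exactly when the product of their diameters is $|x-x'|^2$. It follows that these four links realize $T_\Delta$ with $\Delta=2\log|x_2/(x_1-x_2)|$.

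Fix $x_2$ and let $x_1$ run over a small compact and open piece of the limit set. This is a dynamically defined Cantor set, so the values of $\Delta$ form a Cantor set of positive thickness \cite[Chapter 4]{PT}. A sum of Cantor sets whose thicknesses $\mathsf t_i$ satisfy $\sum\mathsf t_i/(1+\mathsf t_i)\ge1$ contains an interval \cite{As}. A bounded number of our loops thus realizes every $\Delta$ in an interval. Reversing and repeating them proves the lemma.
\end{proof}

\subsection{Scattering maps}
The normal derivative of $w$ vanishes along $\gamma_j$. A particle moving along $\gamma_j$ therefore stays on it, and its motion is given by the Hamiltonian
\[
H_j=H_0+\tfrac12\ve_jr^2\beta_j(s)u_j(z).
\]
Since $d\log r/ds$ is bounded, it crosses the support of $\beta_j$ in finite time. Before the crossing it agrees with the $H_0$-orbit of some $m\in\Lambda$, and afterwards with the $H_0$-orbit of a point which we call $S_jm$. Locally $S_j$ is a composition of time-$t$ maps of $H_0$ and $H_j$. It is a symplectic diffeomorphism of $\Lambda$ which preserves $H_0$.

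There are constants $s^\pm_j$ such that $\dot\gamma_j(s)$ approaches $\dot\gamma(s+s_j^\pm)$ at the rate $e^{-|s|}$ as $s\to\pm\infty$. So the position of our particle at time $0$ is linked to $T_{s_j^-}m$ and to $T_{s_j^+}S_jm$. By Lemma \ref{lem:slide},
\begin{equation}\label{eq:Schain}
\text{$m$ and $S_jm$ are joined by an $L$-chain, with $L$ locally bounded on $\Lambda_E$.}
\end{equation}

Let $z(t)$ be the height along the $H_0$-orbit of $m$. Since $\dot r=-\frac12\ve_jr^2\beta_j'(s)u_j(z)$, smooth dependence on parameters shows that, as $\ve_j\to0$,
\[
\frac{r\circ S_j-r}{\ve_j}\longrightarrow-\frac{r^2}2\int\beta_j'(s+rt)\,u_j(z(t))\,dt
=\frac12\int\beta_j(s')\,(u_j\circ z)'\Big(\frac{s'-s}r\Big)ds'
\]
in $C^1$ on compact sets. Let $k\geq1$. If $\beta_j$ approximates $2(-1)^{k-1}$ times the $(k-1)$st derivative of the Dirac mass at $0$, the right side approximates $R_{k,u_j}$ in the same sense, where
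\[
R_{k,u}=r^{1-k}\,(u\circ z)^{(k)}(-s/r).
\]
Let $u$ range over the real and imaginary parts of $e^{2\pi iz/\ell}$ and $e^{4\pi iz/\ell}$. List the pairs $(k,u)$ as $(k_j,u_j)$, each pair appearing infinitely often. Exhaust $\Lambda$ by compact sets $\cK_j$. Choose $\beta_j$, and then $\ve_j$, so that
\begin{equation}\label{eq:choice}
\big\|\ve_j^{-1}(r\circ S_j-r)-R_{k_j,u_j}\big\|_{C^1(\cK_j)}<1/j .
\end{equation}
This completes the definition of $w$, which does not depend on $E$.

\begin{lemma}\label{lem:rank}
At a point of $\Lambda$ with $s=0$, a tangent vector annihilated by $ds$, $dr$ and all $dR_{k,u}$ is zero.
\end{lemma}

\begin{proof}
A hat will denote the variation of a quantity along the $H_0$-orbit, in the direction of the given vector. All derivatives of positive order of the analytic function $u'(z(t))\hat z(t)$ vanish at $t=0$. So both $e^{2\pi iz/\ell}\hat z$ and $e^{4\pi iz/\ell}\hat z$ are constant. Hence $\hat z\equiv0$ or $z$ is constant. The latter is impossible, because $\ddot z=2\iota\cos2\vartheta$ while $\iota>0$ and $\dot\vartheta>0$.

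Thus $\hat z\equiv0$. The variations of $\dot z=J+\iota\sin2\vartheta$ and of $\ddot z=2\iota\cos2\vartheta$ vanish as well, which gives $\hat\iota=-\hat J\sin2\vartheta$. But $\hat J$ is constant, and so is $\hat\iota=\hat h$, by \eqref{eq:polar}. As $\dot\vartheta>0$, we get $\hat J=\hat\iota=0$, and then $\hat\vartheta=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:acc}]
Let $m\in\Lambda_E$ have $s=0$. By Lemma \ref{lem:rank} and \eqref{eq:choice}, there are $j_1,\dots,j_4$ such that $r,\,r\circ S_{j_1},\dots,r\circ S_{j_4}$ have independent differentials at $m$. The Hamiltonian flows of these functions are $T_\Delta$ and $S_{j_i}^{-1}T_\Delta S_{j_i}$. They preserve $\Lambda_E$, and their generators form a basis of its tangent space at $m$. Composing the five flows for short times, we reach a full neighbourhood of $m$. By Lemma \ref{lem:slide} and \eqref{eq:Schain}, every point of this neighbourhood is joined to $m$ by an $L$-chain, for one $L$. Slides give the same conclusion at points with $s\neq0$. Since $\Lambda_E$ is connected, any two points of a compact subset of $\Lambda_E$ are joined by an $L$-chain with $L$ bounded.

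It remains to reach $\Lambda_E$. Let $\mathcal W\subset T^1\Sigma$ be the surface formed by short open stable horocycle arcs centred at the vectors $\dot\gamma(s)$. We take them so short that the forward geodesics stay in the interior of $\mathcal U$. The unstable horocycle flow is minimal \cite{He} and transverse to $\mathcal W$. By compactness there are $L_0,\delta_0>0$, depending only on $\mathcal W$, such that every curve defined on $[0,L_0]$ whose velocity is $\delta_0$-close to $e_2$ meets $\mathcal W$. For small $\delta$ this applies to the projection of an integral curve of $v^u$, by Lemmas \ref{lem:frame}(iv) and \ref{lem:fields}. A point over $\mathcal W$ is linked to the point of $\Lambda_E$ at the centre of its arc. So each point of $Z$ is joined to $\Lambda_E$ by two links of bounded size. By completeness, the endpoints coming from a compact subset of $Z$ lie in a compact set.
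\end{proof}

\section{A quantitative Hopf argument, proof of Proposition \ref{prop:hopf}}\label{sec:hopf}
We compare averages of $G$ against small Gaussian densities. Such an average hardly depends on the shape of the density in the stable and unstable directions. We can therefore restore a nearly round shape after each unit of the clock $\tau$, and carry the density along a link.

Fix an $\eta$-invariant $G$. The frame identifies every tangent space with $\R^7$. For small $\sigma>0$ and a positive definite matrix $Q$, let $\gamma_Q$ be the centred Gaussian density with covariance $\sigma^2Q$. Put
\[
\langle G\rangle_{m,Q}=\int G(\chi_my)\,\gamma_Q(y)\,dy ,
\]
where we integrate over the domain of the chart. Call $Q$ \emph{admissible} if $\|Q^{\pm1}\|\le\sigma^{-\kappa}$. Here $\kappa>0$ is an absolute constant, so small that the errors of size $\sigma^{1/5-O(\kappa)}$ below are $O(\sigma^{1/6})$. Outside $|y|\le\sigma^{1-\kappa}$, an admissible density and its derivatives are smaller than any power of $\sigma$. We may therefore cut it off without further comment.

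Taylor's formula on this ball gives the following fact.
\begin{enumerate}
\item[($*$)] Let $\Psi$ be a diffeomorphism on a ball of fixed size, with $\Psi$ and $\Psi^{-1}$ bounded in $C^2$. Suppose that $\Psi(0)=O(\sigma^2)$ and $D\Psi(0)=P+O(\sigma^{1/3})$. Then for admissible $Q$, the density $\Psi_*\gamma_Q$ is within $O(\sigma^{1/6})$ of $\gamma_{PQP^{\mathsf T}}$ in $L^1$. Changing $Q$ by $O(\sigma^{1/3})$ also changes $\gamma_Q$ by $O(\sigma^{1/6})$ in $L^1$.
\end{enumerate}

Identify the quotient $T_mZ/\langle v^s,v^u\rangle$ with $\R^5=\langle f_3,\dots,f_7\rangle$. The image of $Q$ in the quotient is its \emph{central part}. Conversely, a covariance $\bar Q$ on $\R^5$ has the \emph{round lift}
\[
v^s(m)\otimes v^s(m)+v^u(m)\otimes v^u(m)+\bar Q .
\]
By Lemma \ref{lem:frame}(iii), the map induced by $D\Phi_t$ on the quotient and its inverse have norms at most $e^{O(\delta)\tau}$.

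\begin{lemma}\label{lem:round}
If $Q_0,Q_1$ are admissible and have the same central part at $m$, then
\[
|\langle G\rangle_{m,Q_0}-\langle G\rangle_{m,Q_1}|\le C\sigma^{1/6}+\frac{C\eta\,\sigma^{-9}}{r(m)\rho(m)} .
\]
\end{lemma}

\begin{proof}
Write $Q_1-Q_0=\sum_{*=s,u}(v^*(m)\otimes x_*+x_*\otimes v^*(m))$, with $|x_*|=O(\sigma^{-\kappa})$. Along the segment $Q_a=(1-a)Q_0+aQ_1$ we have
\[
\partial_a\gamma_{Q_a}=\sum_*\partial_{v^*(m)}u_*,\qquad u_*=\sigma^2\partial_{x_*}\gamma_{Q_a}.
\]
In the chart, $v^*=v^*(m)+O(|y|^{1/5})$ and $d\mu=\rho(m)(1+O(|y|))\,dy$, and $\dv v^*$ is bounded. Therefore
\[
\Big|\int G\,\partial_{v^*(m)}u_*\,dy-\frac1{\rho(m)}\int G\dv(u_*v^*)\,d\mu\Big|
\le C\int\big(|y|^{1/5}|\nabla u_*|+|u_*|\big)dy=O(\sigma^{1/6}).
\]
Since $\|u_*\|_{C^2}=O(\sigma^{-9})$, it remains to apply \eqref{eq:eta} and integrate in $a$.
\end{proof}

We write $\approx$ for equality up to $O(\sigma^{1/7}+\eta\sigma^{-C})$, with constants independent of $G$, $\eta$ and $\sigma$.

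\begin{lemma}\label{lem:carry}
Given a compact $\cK\subset Z$ and numbers $L,K$, there is $K'$ with the following property. Let $m\in\cK$ be joined to $m'$ by an $L$-chain, let $\|Q^{\pm1}\|\le K$, and let $\sigma$ be small. Then $\langle G\rangle_{m,Q}\approx\langle G\rangle_{m',Q'}$ for some $Q'$ with $\|Q'^{\pm1}\|\le K'$. All constants depend only on $\cK,L,K$.
\end{lemma}

\begin{proof}
The chain stays in a compact set, so it suffices to treat one link, say in forward time. Define $t_j$ by $\tau(m,t_j)=j$, and put
\[
m_j=\Phi_{t_j}m,\qquad m_j'=\Phi_{t_j}m',\qquad G_j=G\circ\Phi_{-t_j},\qquad n=\lceil5\log(1/\sigma)\rceil .
\]
Each $G_j$ is $\eta$-invariant. We have $d(m_j,m_j')\le Le^{-j/2}$, and in particular $d(m_n,m_n')\le\sigma^2$. For $j\le n$, the values of $r$ and $\rho$ at $m_j$ and $m_j'$ are at least $\sigma^C$. This follows from Lemma \ref{lem:frame}(iii), \eqref{eq:clock} and the invariance of $\mu$.

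Let $P_j,P_j'$ be the maps induced on $\R^5$ by $D\Phi_{t_j}$ at $m,m'$. They and their inverses are $O(e^{O(\delta)j})$. By Lemma \ref{lem:fields}, the one-step maps $P_{j+1}P_j^{-1}$ and $P'_{j+1}P_j'^{-1}$ differ by $O(e^{-j/10})$. For small $\delta$, the increments of $P_j'^{-1}P_j$ and of its inverse are thus summable. So $P=P_n'^{-1}P_n$ and $P^{-1}$ are bounded independently of $n$.

Let $\bar Q$ be the central part of $Q$. Let $Q_j$ be the round lift of $P_j\bar QP_j^{\mathsf T}$ at $m_j$, and let $Q_j'$ be the round lift of $(P_j'P)\bar Q(P_j'P)^{\mathsf T}$ at $m_j'$. For $j\le n$, these matrices and their inverses are $O(\sigma^{-O(\delta)})$. If $\delta$ is small compared with $\kappa$, they are admissible, as are their images under one step of the derivative.

Apply ($*$) to $\chi_{m_{j+1}}^{-1}\Phi_{t_{j+1}-t_j}\chi_{m_j}$, and then Lemma \ref{lem:round}. This gives
\[
\langle G_j\rangle_{m_j,Q_j}=\langle G_{j+1}\rangle_{m_{j+1},Q_{j+1}}+O(\sigma^{1/6}+\eta\sigma^{-C}),
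\]
and the same holds along the orbit of $m'$. At time $n$ we have $P'_nP=P_n$, so $Q_n-Q_n'=O(\sigma^{2/5})$, and ($*$) applies to $\chi_{m_n'}^{-1}\chi_{m_n}$. Adding $O(\log(1/\sigma))$ errors, we obtain
\[
\langle G\rangle_{m,Q}\approx\langle G_n\rangle_{m_n,Q_n}\approx\langle G_n\rangle_{m_n',Q_n'}\approx\langle G\rangle_{m',Q_0'} .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:hopf}]
Write $G^\sigma(m)=\langle G\rangle_{m,\mathrm{Id}}$. Let $\cK$ be the closed $1$-neighbourhood of the support of $F$. By accessibility and Lemma \ref{lem:carry}, there is $K\ge1$ such that for all $m,m'\in\cK$,
\[
G^\sigma(m)\approx\langle G\rangle_{m',Q}\quad\text{for some $Q$ with }\|Q^{\pm1}\|\le K .
\]
Put $\beta=(2K)^{-1/2}$, so that $\gamma_Q=\gamma_{Q-\beta^2\mathrm{Id}}*\gamma_{\beta^2\mathrm{Id}}$. For $|y|\le\sigma^{1/2}$, we may use ($*$) to pass from the chart $\chi_{m'}(y+\cdot)$ to the chart centred at $\chi_{m'}y$. Hence
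\begin{align*}
G^\sigma(m)&\approx\int_{|y|\le\sigma^{1/2}}G^{\beta\sigma}(\chi_{m'}y)\,\gamma_{Q-\beta^2\mathrm{Id}}(y)\,dy,\\
G^\sigma(m')&\approx\int_{|y|\le\sigma^{1/2}}G^{\beta\sigma}(\chi_{m'}y)\,\gamma_{(1-\beta^2)\mathrm{Id}}(y)\,dy .
\end{align*}
These are averages of one function against two probability densities. The minimum of the densities has integral at least some $c_0\in(0,1)$ which depends only on $K$. Consequently, if $\cK_1\subset\cK$ and $\cK_2$ is the $\sigma^{1/2}$-neighbourhood of $\cK_1$, then
\[
\osc(G^\sigma,\cK_1)\le(1-c_0)\osc(G^{\beta\sigma},\cK_2)+O(\sigma^{1/7}+\eta\sigma^{-C}).
\]
Start with the support of $F$ and iterate through the scales $\sigma,\beta\sigma,\beta^2\sigma,\dots$, down to $\sigma^2$. For small $\sigma$ all the sets stay in $\cK$. Since $|G|\le1$, we find $c_1>0$ such that
\[
\osc(G^\sigma,\operatorname{supp}F)\le C(\sigma^{c_1}+\eta\sigma^{-C}).
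\]
For fixed $y$, the diffeomorphism $m\mapsto\chi_m(y)$ moves points by at most $|y|$ and has Jacobian $1+O(|y|)$. So $\int G^\sigma F\,d\mu=\int GF\,d\mu+O(\sigma)$. As $\int F\,d\mu=0$, it follows that
\[
\Big|\int GF\,d\mu\Big|\le C(\sigma+\sigma^{c_1}+\eta\sigma^{-C}).
\]
For small $\eta>0$ take $\sigma$ to be a small power of $\eta$, and for $\eta=0$ let $\sigma\to0$. For the remaining $\eta$ the assertion is trivial.
\end{proof}

\end{document}
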